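\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\title{Self-intersecting 4d polytopes and universality\\ in Spin Foam Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article is about the $4d$ polytopes that occur in the large-spin limit of the Euclidean EPRL-FK spin foam model. It has two parts. First, the formula for the $4d$ volume in terms of face bivectors and graph crossings is proved for polytopes with arbitrary self-intersections and, with a surgery term, for arbitrary boundary topology. Second, we show that a single vertex is universal. For every compact real algebraic set $X$ defined over $\mathbb{Q}$, there is boundary data made of cuboids for which the critical set of the underlying $SU(2)$ amplitude consists of finitely many copies of $X$, each point being a polytope. Up to an explicit power of the spin, this amplitude has the same order as the Laplace integral of the equations of $X$. Every rational decay exponent modulo $1$ and every power of the logarithm occur, and deciding whether the amplitude escapes exponential suppression is $\exists\R$-hard.
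\end{abstract}

\section{Introduction}

For large spins, the vertex amplitude of the Euclidean EPRL-FK model \cite{EPRL,FK} is governed by the critical points of an integral over rotations. For the boundary data of a 4-simplex, these describe the simplex with its two orientations, together with two degenerate terms \cite{Barrett}. The model extends to arbitrary boundary graphs \cite{KKL}, where much less is known about the geometries that can occur.

Don\`a, Fanizza, Sarno and Speziale \cite{DFSS} found two critical points of the underlying $SU(2)$ amplitude for angle-matched data on a class of graphs. Bahr \cite{Bahr} gave data with four, which describe a convex and a non-convex polytope, and pointed out that this number can be doubled repeatedly. To identify the geometries, he extended his volume formula \cite{BahrVol} to embedded non-convex balls, leaving self-intersections and other boundaries open. Don\`a and Speziale \cite{DS}, working in the Lorentzian model, traced the multiplicity to a modular structure of the graph, with up to $2^n$ critical points for $n$ modules. In all of these cases the critical set is finite. Particular departures from the usual power laws are also known, for instance from degenerate configurations of the $10j$ symbol \cite{BS} and from caustics of the $9j$ symbol \cite{HL}.

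Here we show that the general situation is as complicated as real algebraic geometry allows. Let $f=(f_1,f_2,\ldots)$ be finitely many integer polynomials in $n$ variables, with a non-empty zero set $X\subset(-1,1)^n$. We construct shape-matched boundary data, consisting of $N$ cuboids that form a 3-sphere, whose $SU(2)$ critical set is a finite union of copies of $X$. When the spins are scaled by $\lambda\to\infty$, the amplitude satisfies
\begin{equation}\label{Eq:Main}
\A(\lambda)\;\asymp\;\lambda^{-\frac32(N-1)}\;\lambda^{\frac n2}\int_{[-1,1]^n}e^{-\lambda|f(x)|^2}\,dx .
\end{equation}
The symbol $\asymp$ means that the ratio of the two sides stays between positive constants. The first factor is the usual power law of a non-degenerate critical point.\\

The first part of the article, sections \ref{Sec:Polytopes} and \ref{Sec:Graphs}, settles the question left open in \cite{Bahr} about the volume formula. We need this because our polytopes overlap themselves. The proof is a discrete form of the classical relation between helicity and linking \cite{Moffatt}. A related identity for face rings, in which degrees of products are linking numbers of cycles with exterior coefficients, was recently proved by Adiprasito and Hakavuori \cite{AH}.\\

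The second part, sections \ref{Sec:Cuboids} to \ref{Sec:Asymptotics}, contains the main result, theorem \ref{Thm:Main}. Its models are the universality theorems for line arrangements and linkages \cite{Mnev,KM,Kourganoff}, from which we take the idea of encoding arithmetic by geometric constraints. The new work lies in fitting these constraints into a 3-sphere made of cuboids, and in bounding the oscillating amplitude from below when its critical set is arbitrarily singular.\\

Section \ref{Sec:Summary} discusses the scope of the results.

\section{Polytopes}\label{Sec:Polytopes}

We describe a polytope by its boundary, and do not ask this boundary to be embedded.

\begin{Definition}\label{Def:Polytope}
A \emph{generalised $4d$ polytope} consists of
\begin{itemize}
\item a closed, connected, oriented 3-manifold $M$, with a cell decomposition whose closed cells are embedded p.l.~balls,
\item a p.l.~map $\phi:M\to\R^4$ which takes each 3-cell $a$ into an affine hyperplane. The linear subspace parallel to it is denoted by $T_a$.
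\end{itemize}
\end{Definition}

Choose a triangulation that refines the cells and on whose simplices $\phi$ is affine. Writing $\phi_i$ for the image of a vertex $i$, the volume is
\begin{equation}\label{Eq:DefVol}
\Vol(\phi)\;=\;\frac1{24}\sum_{[0123]}\det(\phi_0,\phi_1,\phi_2,\phi_3),
\end{equation}
summed over the positively oriented tetrahedra. This is the integral over $\R^4$ of the winding number of $\phi$. For the boundary of an embedded polytope, such as the nice polytopes of \cite{Bahr}, it is the ordinary volume.

\section{Boundary graphs}\label{Sec:Graphs}

A \emph{boundary graph} $\Gamma\subset M$ has a node inside each 3-cell and a link for each 2-cell. The link crosses its 2-cell once, transversally, and otherwise runs inside the two adjacent 3-cells. An orientation of the link orients the 2-cell.

\subsection{Bivector cycles}

Define simplicial cochains with values in $\wedge^2\R^4$ by
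\[
\alpha[01]=\tfrac12\,\phi_0\wedge\phi_1,\qquad
\beta[012]=\delta\alpha[012]=\tfrac12(\phi_1-\phi_0)\wedge(\phi_2-\phi_0).
\]
The bivector $B_\ell$ of a link is the sum of $\beta$ over the triangles of its 2-cell. Since $\delta\beta=0$, the bivectors close at every node, so $Z=\sum_\ell B_\ell\,\ell$ is a 1-cycle. On a closed 3-cell $a$, all values of $\beta$ lie in $\wedge^2T_a$. The simplicity constraints take the form
\begin{equation}\label{Eq:Simple}
B\wedge B'=0\qquad\text{for all }B,B'\in\wedge^2T_a .
\end{equation}
In the cup products and linking numbers below, bivector coefficients are multiplied by $(B,B')\mapsto *(B\wedge B')\in\R$. We order the vertices and write $\langle x,y\rangle$ for $x\cup y$ evaluated on $[M]$. On a tetrahedron,
\[
\alpha[01]\wedge\beta[123]=\tfrac14\,\phi_0\wedge\phi_1\wedge\phi_2\wedge\phi_3 ,
\]
so (\ref{Eq:DefVol}) gives
\begin{equation}\label{Eq:Helicity}
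\langle\alpha,\beta\rangle=6\Vol(\phi).
\end{equation}

\subsection{The volume as a linking number}

Let $\Gamma$ and $\Gamma'$ be disjoint boundary graphs, with cycles $Z$ and $Z'$. Take the triangulation so fine that no tetrahedron meets both, and put the graphs in general position. Let $z$ be the 2-cocycle dual to $Z$. Its value on a triangle is the signed sum of the $B_\ell$ over the points where links pierce that triangle. On a closed 3-cell $a$ it takes values in $\wedge^2T_a$.

We construct a 1-cochain $\eta$ with $\beta-z=\delta\eta$, whose values on each closed 3-cell $a$ also lie in $\wedge^2T_a$. Put $\eta=0$ on the 1-cells. On the 2-cell between $a$ and $b$, the cochain $\beta-z$ has sum zero and values in $\wedge^2T_a\cap\wedge^2T_b$. It is therefore the coboundary of a cochain with values in this space that vanishes on the rim. This defines $\eta$ on $\partial a$ for every $a$. It extends over $a$ as required, because $H^2(a,\partial a)=0$. Define $z'$ and $\eta'$ in the same way from $\Gamma'$.

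Now $z=\delta(\alpha-\eta)$ and $z'=\delta(\alpha-\eta')$, so both cycles are null-homologous over $\R$. The standard expression of a linking number as a cup product gives
\[
\lk(Z,Z')=\langle\alpha-\eta,z'\rangle
=\langle\alpha,\beta\rangle-\langle\beta,\eta'\rangle-\langle\eta,z'\rangle ,
\]
where we used $\langle\alpha,\delta\eta'\rangle=\langle\beta,\eta'\rangle$. The last two terms vanish on every tetrahedron by (\ref{Eq:Simple}). With (\ref{Eq:Helicity}) we obtain
\begin{equation}\label{Eq:Linking}
\Vol(\phi)=\tfrac16\lk(Z,Z').
\end{equation}

\subsection{Crossings}

Suppose first that $M=S^3$. Project $\Gamma$ to the plane, with crossings $C$ of sign $\sigma(C)$, and let $\Gamma'$ be a small generic translate of $\Gamma$. The linking number is a signed sum over the places where $\Gamma$ passes over $\Gamma'$. Each crossing $C$ provides exactly one such place. All others involve a single link or two links with a common node, and drop out by (\ref{Eq:Simple}). Hence $\lk(Z,Z')=\sum_C\sigma(C)*(B_1\wedge B_2)$, where $B_1,B_2$ are the bivectors meeting at $C$.

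A general $M$ is obtained from $S^3$ by integer surgery on a framed link with components $K_i$ \cite{Rolfsen}. We may assume that $\Gamma$ avoids the solid tori that are glued in, so that it is drawn in $S^3$ together with the $K_i$. Let $Q$ be the linking matrix, with the framings on the diagonal. Let $Y_i\in\wedge^2\R^4$ be the signed sum of the $B_\ell$ over the places where $\Gamma$ passes over $K_i$.

The vector $Y$ represents the class of $Z$ in the cokernel of $Q$, which is the first homology of $M$. This class vanishes, so $Y=QW$ for some bivectors $W_i$. If $K_i^+$ are the framing curves, then $Z-\sum_iW_iK_i^+$ has zero linking with every $K_k$, and so bounds in the exterior of the surgery link. In $M$, each $K_i^+$ bounds a disc that misses $Z'$. Therefore
\[
\lk_M(Z,Z')=\lk_{S^3}(Z,Z')-\sum_i*(W_i\wedge Y_i).
\]
Together with (\ref{Eq:Linking}), this proves:

\begin{Theorem}\label{Thm:Volume}
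For every generalised $4d$ polytope, the equation $QW=Y$ has a solution, and for any solution
\begin{equation}\label{Eq:Volume}
\Vol(\phi)=\frac16\sum_C\sigma(C)*(B_1\wedge B_2)\;-\;\frac16\sum_i*(W_i\wedge Y_i).
\end{equation}
For $M=S^3$ the second sum can be omitted, so the formula of \cite{BahrVol,Bahr} holds unchanged for arbitrary self-intersections.
\end{Theorem}

\section{Cuboids in spin foam asymptotics}\label{Sec:Cuboids}

For the second part we use only the simplest boundary data, the quantum cuboids of Bahr and Steinhaus \cite{BahrSteinhaus}, but on general cubical 3-spheres.

\subsection{Boundary data of a cubulation}

\begin{Definition}
Consider a cell decomposition of $S^3$ into embedded cubes. Its \emph{walls} are the classes of edges under the equivalence relation generated by being opposite in a square. We call it a \emph{cubulation} if each cube has three distinct walls, and if the edges are oriented so that opposite edges point the same way. Two walls \emph{cross} if they occur in a common square. This relation defines the \emph{wall graph} $G$.
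\end{Definition}

Give each wall $w$ a positive integer length $l_w$. Each cube becomes a cuboid, the shapes of all faces match, and a square with walls $w,w'$ has spin $j=l_wl_{w'}$. Place each cuboid $a$ in $\R^3$, respecting orientation, and let $e^a_w$ be the unit vector along its edges of wall $w$.

Fix an ordering of the walls. For a square with walls $w<w'$ between cuboids $a$ and $b$, put $\nu_a=e^a_w\times e^a_{w'}$ and likewise for $b$. If the link is oriented along this vector, from $a$ to $b$, the outward normals are $\vec n_{ab}=\nu_a$ and $\vec n_{ba}=-\nu_b$. Passing through each cuboid from a face to the opposite one, the links line up into closed \emph{strands}. Along a strand $c$, the two walls and the spin $j_c$ are constant.

In the $SU(2)$ amplitude with coherent intertwiners \cite{LS,DFSS}, each link contributes $\langle\vec n_{ab}|g_a^{-1}g_b|-\vec n_{ba}\rangle^{2\lambda j}$, up to phase conventions. Let $P(b)=\frac12(1+b\cdot\vec\sigma)$. If a strand passes through cuboids $a_1,\ldots,a_k$, put $b_{c,i}=g_{a_i}\nu_{a_i}$. Multiplying along strands gives
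\begin{equation}\label{Eq:Amplitude}
\A(\lambda)=\int_{SO(3)^N}dg\;\prod_c\Big(\tr P(b_{c,1})\cdots P(b_{c,k})\Big)^{2\lambda j_c},\qquad\lambda\in\tfrac12\mathbb{N},
\end{equation}
with normalised Haar measure. For Barbero-Immirzi parameter $0\le\gamma<1$, and $\lambda$ such that all spins are half-integers, the EPRL-FK amplitude is
\begin{equation}\label{Eq:EPRL}
\A_{\text{EPRL-FK}}(\lambda)=\A\big(\tfrac{1+\gamma}2\lambda\big)\,\A\big(\tfrac{1-\gamma}2\lambda\big).
\end{equation}
Define the \emph{defect} $d(g)\ge0$ by
\[
d(g)^2=\sum_{\text{links }(ab)}|g_a\nu_a-g_b\nu_b|^2 .
\]
Since $|\langle b|b'\rangle|^2=1-\frac14|b-b'|^2$, the integrand of (\ref{Eq:Amplitude}) has modulus at most $e^{-\lambda d(g)^2/4}$. Closure holds automatically, so the critical and stationary points are the solutions of $d(g)=0$. We write $\C$ for this set modulo global rotations. The critical set of (\ref{Eq:EPRL}) is $\C\times\C$. From now on, constants may depend on the cubulation and its lengths, but not on $\lambda$ or $g$.

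\subsection{Critical points and the wall graph}

An \emph{orthogonal representation} of $G$ assigns a unit vector $u_w\in\R^4$ to each wall, so that crossing walls have orthogonal vectors. Describing a framework of parallelograms by one vector per class of parallel edges is a familiar device of rigidity theory \cite{BC,GL}.

Identify $\R^4$ with the quaternions, and $\R^3$ with the imaginary ones. Given $u$, each cuboid $a$ determines a unique rotation $x\mapsto g_ax\bar h_a$ taking its three vectors $e^a_w$ to the $u_w$. For a square with walls $w<w'$,
\begin{equation}\label{Eq:Bivector}
-u_w\bar u_{w'}=g_a\nu_a\bar g_a,\qquad-\bar u_wu_{w'}=h_a\nu_a\bar h_a .
\end{equation}
The left sides do not depend on $a$, so $g$ and $h$ are both critical. These left sides are also the self-dual and anti-self-dual parts of $u_w\wedge u_{w'}$. The displacements $l_wu_w$ add up to zero around each square, so they integrate to a map $\phi:S^3\to\R^4$ that is isometric on each cuboid. Thus $(g,h)$ is the bivector geometry of a generalised polytope.

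Conversely, take any $g$, not necessarily critical, and lift it to unit quaternions. For a square between $a$ and $b$ and either of its walls $w$, put
\[
t^w_{ba}=(g_be^b_w)^{-1}g_ae^a_w .
\]
For the two walls of the square, $|t^w_{ba}-t^{w'}_{ba}|$ equals $|g_a\nu_a\bar g_a-g_b\nu_b\bar g_b|\le d(g)$. Choose one of the two as the parallel transport $t_{ba}$ along the link. Around an edge of wall $w$, the product of the $t^w_{ba}$ telescopes to $1$, so the holonomy of $t$ is $1+O(d)$.

As $S^3$ is simply connected, every loop in the graph is a product of conjugates of such loops. Transport along a spanning tree therefore gives $h_a$ with $\bar h_b=t_{ba}\bar h_a+O(d)$ on every link. The cuboids containing a wall $w$ are connected through squares containing $w$, so $g_ae^a_w\bar h_a$ is the same for all of them up to $O(d)$. If $d=0$, this is an orthogonal representation, and $h$ is unique up to a common left factor. We have shown:

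\begin{Lemma}\label{Lem:Walls}
The map $u\mapsto g$ is a homeomorphism from the orthogonal representations of $G$ modulo $SO(4)$ onto $\C$. Moreover, for arbitrary $g$ there are unit quaternions $u_w$ and $h_a$ with $g_ae^a_w\bar h_a=u_w+O(d(g))$ for every cuboid $a$ and each of its walls $w$.
\end{Lemma}

\section{Constructing boundary data}\label{Sec:Construction}

Fix the polynomials $f$. Let $X$ be their common zero set in $[-1,1]^n$, and assume that it does not meet the boundary of this cube. After rescaling, every compact algebraic set defined over $\mathbb{Q}$ is of this form.

\subsection{From polynomials to a graph}\label{Sec:Gadgets}

We first build a graph whose orthogonal representations in $\R^3$ compute $f$. We use the same name for a vertex and its vector, and write vectors without normalising them. Each step will be \emph{stable}: if the orthogonality relations hold up to a small error $r$, the vectors lie within $O(r)$ of an exact solution.

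\medskip\noindent\textbf{Constants.} We start from the 13-vertex graph of Yu and Oh \cite{YO}. It has a triangle $E_1E_2E_3$, three triangles $E_iA_iA_i'$, and four further vertices, joined respectively to the triples
\[
(A_1,A_2,A_3),\quad(A_1,A_2',A_3'),\quad(A_1',A_2,A_3'),\quad(A_1',A_2',A_3).
\]
We need to know that it has no degenerate representations. Choose axes with $E_i=\pm e_i$. Then $A_i=c_ie_{i+1}+s_ie_{i+2}$ and $A_i'=\pm(c_ie_{i+2}-s_ie_{i+1})$, with $c_i^2+s_i^2=1$ and indices modulo 3. Each of the four triples must be linearly dependent:
\[
c_1c_2c_3+s_1s_2s_3=0,\qquad c_is_{i+1}s_{i+2}+s_ic_{i+1}c_{i+2}=0\quad(i=1,2,3).
\]
If $s_1=0$ or $c_1=0$, then all of $c_2c_3$, $c_2s_3$, $s_2c_3$, $s_2s_3$ vanish, which is impossible. By symmetry, all $t_i=s_i/c_i$ are finite and non-zero, and
\[
t_1t_2t_3=-1,\qquad t_{i+1}t_{i+2}=-t_i .
\]
For the $\log|t_i|$ this is a homogeneous linear system of full rank. Hence $t_i=\pm1$, and by compactness and the full rank this step is stable. Reflections of the axes bring us to the \emph{standard position} $t_1=t_2=t_3=-1$. The thirteen lines are then fixed, and include all $e_i$ and $e_i\pm e_k$. Only $\pm1\in O(3)$ preserve each of them.

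\medskip\noindent\textbf{Variables.} Add vertices $U_1,\ldots,U_n$ joined to $E_3$. Then $U_k=(\cos\theta_k,\sin\theta_k,0)$, with $\theta$ free in the torus $T^n$.

\medskip\noindent\textbf{Arithmetic.} Suppose that two vertices carry functions of $\theta$ whose cross product vanishes nowhere on $T^n$. A new vertex joined to both is then forced, stably, to be this cross product up to sign. Call the vectors reached in this way \emph{available}. What follows is von Staudt's construction, written with cross products (compare \cite{HSZ}). For $\{i,k,l\}=\{1,2,3\}$,
\begin{align}
(e_k+xe_i+ye_l)\times e_l&=\pm(e_i-xe_k),\label{R1}\\
(e_i+xe_k)\times(e_l+ye_i)&=\pm(e_k-xe_i+xy\,e_l),\label{R2}\\
(e_i+xe_k)\times(e_l+ye_k)&=\pm(e_k-xe_i-ye_l),\label{R3}\\
(e_k+xe_i+ye_l)\times(e_i-e_l)&=\pm(e_i+e_l-(x+y)e_k).\label{R4}
\end{align}
No right side can vanish. By (\ref{R2}) and (\ref{R1}), from $e_i+xe_k$ and $e_l+ye_i$ we obtain $e_l-xy\,e_k$. Using this with $y=\pm1$, and (\ref{R1}) with $y=0$, we see that if one of the twelve vectors $e_i\pm xe_k$ is available, then all are. The functions $x$ with this property include $0$ and $\pm1$, and are closed under products. They are closed under sums by (\ref{R3}), (\ref{R4}) and (\ref{R1}). So they form a ring.

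For $U=(c,s,0)$ with $c^2+s^2=1$, successive cross products give
\[
U\times(e_1+e_3)=(s,-c,-s),\qquad(s,-c,-s)\times U=(s^2,-cs,1),
\]
and $(s^2,-cs,1)\times e_1=e_2+cs\,e_3$. None of these vanishes, so the ring contains $x_k=\sin2\theta_k$. Hence we can create vertices
\[
O_k=e_3+f_k(x_1,\ldots,x_n)\,e_1 .
\]

\medskip\noindent\textbf{A cycle through all vertices.} For every vertex so far, add its cross product with one of its neighbours. The graph is connected, and now each vertex lies in a triangle. Follow a closed walk that visits all vertices. Whenever the walk revisits a vertex $v$ before closing, use instead a new vertex, joined to the other two corners of a triangle at $v$. It is stably forced to be $\pm v$. Join consecutive vertices of the resulting cyclic sequence $v_1,\ldots,v_p$. These edges impose no new condition, and they form a cycle through every vertex.

\medskip\noindent\textbf{Equations.} Finally, join each $O_k$ to $E_1$. This imposes $f(x)=0$, or $|f(x)|=O(r)$ in the presence of an error $r$. Call the resulting graph $G_f$.

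\subsection{From the graph to a cubulation}

We now realise all edges of $G_f$ as crossings of walls in $S^3$, without creating harmful ones. Let $m$ be the number of edges of $G_f$ that are not on the cycle.

\medskip\noindent\textbf{Layers.} Let $D$ be a disc made of $p$ squares around a common interior vertex, and label the $p$ spokes cyclically by $v_1,\ldots,v_p$. The ball $D\times[0,m]$ is cut into $m$ layers of $p$ cubes. Its walls are the $v_i$, and one wall $I_t$ for the vertical edges of each layer $t$. The wall $v_i$ crosses $v_{i\pm1}$ and all $I_t$, and there are no other crossings.

\medskip\noindent\textbf{Lenses.} Let $v_iv_k$ be the $t$-th edge of $G_f$ not on the cycle. The two spokes $v_i,v_k$, multiplied by $[t-1,t]$, form a disc of two squares. Cut the complex open along the interior of this disc.

Take two new cubes, and mark two adjacent faces on each. Glue the cubes to each other, as mirror images, along their four unmarked faces. This gives a lens-shaped ball, bounded by two copies of the disc. Glue it into the cut. The complex is still a 3-ball, and no walls have been created or merged. The only new crossing is that of $v_i$ with $v_k$. Do this for every $t$, and call the cubes of the resulting ball the \emph{old} cubes.

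\medskip\noindent\textbf{Roofs.} Replace every old cube by a smaller \emph{central} cube and six \emph{side} cubes, as in the usual picture of a hypercube. We call these seven cubes a \emph{roof}, since they play the role of the roof in the example of \cite{Bahr}. Each roof adds one wall, which crosses only the three walls of its old cube. Call the resulting ball $\Omega$.

\medskip\noindent\textbf{Doubling.} Glue $\Omega$ to its mirror image along the boundary. This is our cubulation of $S^3$, and $N$ is its number of cubes. All $v_i$ and $I_t$ reach $\partial\Omega$, so they are identified with their mirror images. Thus $G$ consists of $G_f$, the vertices $I_t$ joined to all of $G_f$, and one vertex for each roof, joined to a triangle. Owing to the roofs, two cubes share at most one face, so the boundary graph has no multiple links.

Give the roof walls length $1$, and all other walls a length $L$, to be chosen later. The \emph{old} strands, which involve no roof wall, have spin $L^2$. Each roof contains three \emph{roof} strands of spin $L$, each passing through four side cubes. The part in $\Omega$ of the strand with walls $v_i,I_t$ is an arc with both ends on $\partial\Omega$. It passes through two old cubes of layer $t$, and through the lens if $v_i$ is one of its walls. Consequently:
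\begin{equation}\label{Eq:TwoArcs}
\text{every central cube lies on two strands with orthogonal normals that reach }\partial\Omega .
\end{equation}

\subsection{Critical points and their polytopes}

Take an orthogonal representation of $G$ in $\R^4$. Rotate it so that the $E_i$ are imaginary. Then every $I_t$ is $\pm1$, and so every $v_i$ is imaginary. Each element of $O(3)$ extends to one of $SO(4)$. We can therefore put the thirteen lines in standard position, with $E_1=+e_1$, and this fixes the rotation completely. The vector of a roof wall is one of the two unit normals of three known vectors.

If we ignore the equations $O_k\perp E_1$, the representations $u(y)$ are thus parametrised by
\[
y\in\Y=T^n\times(\text{a finite set of sign choices}).
\]
We write $f(y)$ for $f(\sin2\theta_1,\ldots,\sin2\theta_n)$. For every $y$, the three vectors of each cube are linearly independent, and they are orthonormal up to $O(|f(y)|)$. After Gram-Schmidt orthonormalisation they define $g(y)\in SO(3)^N$. It depends smoothly on $y$, and $d(g(y))=O(|f(y)|)$.

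The map $\theta\mapsto\sin2\theta$ is a trivial four-fold covering over $(-1,1)$. So the zero set of $f$ in $\Y$ is $X\times F$ for a finite set $F\neq\emptyset$. For arbitrary $g$, lemma \ref{Lem:Walls} gives an orthogonal representation with error $O(d(g))$, and all the steps above are stable. We conclude:

\begin{Lemma}\label{Lem:Critical}
The map $y\mapsto g(y)$ induces a homeomorphism $X\times F\to\C$. For every $g$ with small defect, there are $R\in SO(3)$ and $y\in\Y$ with
\[
\operatorname{dist}\big(g,Rg(y)\big)+|f(y)|=O(d(g)).
\]
\end{Lemma}

The polytopes are easy to describe. Without the roofs, $\phi$ would agree on the two halves of $S^3$, which have opposite orientations. Each roof adds the boundary of a box with sides $L,L,L,1$, and the sign of the roof vector decides its orientation $\epsilon=\pm1$. By theorem \ref{Thm:Volume},
\begin{equation}\label{Eq:Boxes}
\frac16\sum_C\sigma(C)*(B_1\wedge B_2)=\Vol(\phi)=L^3\sum_{\text{roofs}}\epsilon .
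\end{equation}
When all $\epsilon=+1$, the polytope is a union of $N/7$ overlapping boxes, which move against each other as $x$ runs through $X$.

\section{Asymptotics of the amplitude}\label{Sec:Asymptotics}

If $X$ is empty, $d$ is bounded away from zero and $\A$ decays exponentially. Assume now that $X\ne\emptyset$. Let $v(r)$ be the measure of $\{x\in[-1,1]^n:|f(x)|\le r\}$. A standard consequence of resolution of singularities \cite{AGV,Watanabe} is that there are a rational $\rho>0$ and an integer $\mu\ge0$ with
\begin{equation}\label{Eq:Laplace}
\int_{[-1,1]^n}e^{-\lambda|f|^2}dx\;\asymp\;v(\lambda^{-1/2})\;\asymp\;\lambda^{-\rho}(\log\lambda)^\mu\qquad(\lambda\to\infty).
\end{equation}
In particular $v(Cr)\asymp v(r)$ as $r\to0$. Near $X$ the map $\theta\mapsto x$ is a local diffeomorphism, and $f$ is Lipschitz. Hence, in each component of $SO(3)\times\Y$, a maximal $r$-separated subset of $\{|f|\le r\}$ has
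\begin{equation}\label{Eq:Count}
\asymp\;r^{-n-3}\,v(r)\quad\text{points.}
\end{equation}

\subsection{The upper bound}

By lemma \ref{Lem:Critical} and (\ref{Eq:Count}), the set $\{d\le r\}\subset SO(3)^N$ is covered by $O(r^{-n-3}v(r))$ balls of radius $O(r)$. Its measure is therefore $O(r^{3N-n-3}v(r))$. Using (\ref{Eq:Laplace}),
\begin{equation}\label{Eq:Upper}
|\A(\lambda)|\le\int e^{-\lambda d(g)^2/4}\,dg=O\Big(\lambda^{-(3N-3-n)/2}\,v(\lambda^{-1/2})\Big).
\end{equation}

\subsection{The lower bound}

The integrand is complex, so different critical points could cancel. We use the mirror symmetry to write $\A$ as an integral of squares. Each of these is controlled by finitely many non-degenerate critical points, however singular $X$ is.

\medskip\noindent\textbf{Step 1: reflection positivity.} Place the mirror image $\bar a$ of a cuboid $a$ with $e^{\bar a}_w=-e^a_w$. Then $\nu_{\bar a}=\nu_a$, and mirror strands are traversed in the opposite order. Let $g$ and $g'$ denote the variables in the two halves.

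A closed strand in $\Omega$ and its mirror image give some function of $g$ times the complex conjugate of the same function of $g'$. The other strands consist of an arc in $\Omega$ and its mirror image; let there be $J$ of them. Each gives $\tr\big(S(g)S(g')^\dagger\big)^{2\lambda L^2}$, where $S$ is the product of the projectors along the arc. As $S$ has rank one, the coherent state resolution of the identity turns this into
\[
(2\lambda L^2+1)^2\int d\omega\,d\omega'\;\langle\omega|S(g)|\omega'\rangle^{2\lambda L^2}\;\overline{\langle\omega|S(g')|\omega'\rangle}^{\,2\lambda L^2},
\]
with $\omega,\omega'\in S^2$. So $\A$ is the integral of an absolute square.

Multiplying $\langle\omega|S|\omega'\rangle$ by $\langle\omega'|\omega\rangle$ can only decrease this square, and produces $\tr P(\omega)SP(\omega')$. Collect the vectors at all ends of arcs into $\omega\in(S^2)^{2J}$. Then
\begin{equation}\label{Eq:Positivity}
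\A(\lambda)\ge(2\lambda L^2+1)^{2J}\int d\omega\,|\Psi(\omega)|^2 .
\end{equation}
Here $\Psi(\omega)$ is the integral (\ref{Eq:Amplitude}) over the $N/2$ cuboids of $\Omega$, in which every arc is closed up through its two vectors from $\omega$. Its integrand is bounded by $e^{-\lambda d_\omega^2/4}$, where the defect $d_\omega(g)$ includes the links to these vectors.

\medskip\noindent\textbf{Step 2: a Gaussian limit.} Let $\omega(R,y)$ consist of the vectors $Rg_a(y)\nu_a$ at the ends of the arcs. Consider a sequence $\lambda\to\infty$, with $y_\lambda\to y$ and
\[
|f(y_\lambda)|+|\omega_\lambda-\omega(1,y_\lambda)|=o(\lambda^{-1/2}).
\]
Let $g^\epsilon$ be the restrictions of $g(y_\lambda)$ to $\Omega$, for all choices $\epsilon$ of the roof signs. We claim that every $g$ satisfies
\begin{equation}\label{Eq:Localise}
\min_\epsilon\operatorname{dist}(g,g^\epsilon)\le C\,d_{\omega_\lambda}(g)+o(\lambda^{-1/2}).
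\end{equation}
Indeed, up to errors of this size, $\omega_\lambda$ determines the vectors $b$ along all arcs. By (\ref{Eq:TwoArcs}) it determines all central cubes, and with them the vectors on all old strands. Let $b_1,b_2,b_3$ be the vectors of the old strands through one central cube. Each roof strand around it has a vector orthogonal to two of these, which is therefore plus or minus the third. The orientations of the side cubes tie the three signs together. This leaves one sign per roof and proves (\ref{Eq:Localise}).

Near $g^\epsilon$, let $g_a$ be $g^\epsilon_a$ followed by the rotation with rotation vector $\xi_a/\sqrt\lambda$. Along a strand with vector $b$, the $i$-th vector is displaced to first order by $z_i/\sqrt\lambda$, where $z_i=\xi_{a_i}\times b$. Regard $z_i$ as a complex number in the plane $b^\perp$, and put $z_i=0$ for the vectors from $\omega$. The corresponding spinor is proportional to $(1,z_i/(2\sqrt\lambda))$ to leading order, which gives
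\begin{equation}\label{Eq:Form}
\big(\tr P(b_{c,1})\cdots P(b_{c,k})\big)^{2\lambda j}\to e^{-jq_c},\qquad q_c=\frac12\sum_i\big(|z_i|^2-\bar z_iz_{i+1}\big),
\end{equation}
with $i$ cyclic. The bound (\ref{Eq:Localise}) provides a Gaussian majorant, and makes the region away from the $g^\epsilon$ exponentially small. By dominated convergence, $\lambda^{3N/4}\Psi(\omega_\lambda)$ tends to a fixed positive multiple of
\[
\Theta(y)=\sum_\epsilon\int d\xi\;\exp\big(-L^2q_{\text{old}}(\xi)-L\,q^\epsilon_{\text{roof}}(\xi)\big).
\]
Here $q_{\text{old}}$ and $q^\epsilon_{\text{roof}}$ are the sums of the $q_c$ over old strands and roof strands. The first does not depend on $\epsilon$, by (\ref{Eq:Bivector}).

\medskip\noindent\textbf{Step 3: the roofs do not cancel.} For a side cube, let $\varphi$ be the component of $\xi$ along the vector of its old strand. Denote all remaining variables by $\xi'$. The form $q_{\text{old}}$ depends only on $\xi'$. Its real part is $\frac14\sum|z_i-z_{i+1}|^2$, which is positive definite in $\xi'$ by (\ref{Eq:TwoArcs}).

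Rescale $\xi'$ by $1/L$ and the $\varphi$ by $1/\sqrt L$. As $L\to\infty$, the quadratic form in the exponent converges to $q_{\text{old}}(\xi')+q^\epsilon_{\text{roof}}|_{\xi'=0}$, uniformly on the compact set $\{f(y)=0\}$. The second term is a sum over the roofs.

In one roof, let $\varphi_{\pm1},\varphi_{\pm2},\varphi_{\pm3}$ belong to the pairs of side cubes on the strands with vectors $b_1,b_2,b_3$. The roof strand with vector $\pm b_3$ passes through the cubes $1,2,-1,-2$ in cyclic order. For a suitable real axis in the plane $b_3^\perp$, its displacements are $\varphi_1,\pm i\varphi_2,\varphi_{-1},\pm i\varphi_{-2}$, with the same sign twice. By (\ref{Eq:Form}) it contributes
\[
\tfrac12\big(\varphi_1^2+\varphi_{-1}^2+\varphi_2^2+\varphi_{-2}^2\big)\mp\tfrac i2(\varphi_1-\varphi_{-1})(\varphi_2-\varphi_{-2}).
\]
With $\psi_k=(\varphi_k-\varphi_{-k})/\sqrt2$, the three strands together give
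\[
|\varphi|^2+i\,(\pm\psi_1\psi_2\pm\psi_2\psi_3\pm\psi_3\psi_1).
\]
For any choice of signs, the form in brackets has the eigenvalues $\pm(1,-\frac12,-\frac12)$. The integral over the six variables is therefore
\[
\pi^3\,(1\pm i)^{-1/2}\,\big(1\mp\tfrac i2\big)^{-1},
\]
whose real part is positive. So the sum over the two signs of one roof is non-zero.

Thus $\Theta(y)$, multiplied by a power of $L$, converges uniformly to $\int e^{-q_{\text{old}}}d\xi'$ times a product of such sums. A Gaussian integral whose form has positive definite real part never vanishes, so this limit is bounded away from zero. We now fix $L$ so large that $\Theta(y)\ne0$ whenever $f(y)=0$.

\medskip\noindent\textbf{Step 4: counting.} By steps 2 and 3, compactness and rotation invariance, there are $\kappa,c>0$ such that for all large $\lambda$
\[
|\Psi(\omega)|\ge c\,\lambda^{-3N/4}\qquad\text{if}\quad|f(y)|\le r\ \text{ and }\ |\omega-\omega(R,y)|\le r,\qquad r=\kappa\lambda^{-1/2}.
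\]
Otherwise, letting $\kappa\to0$, we would obtain a sequence that contradicts step 2.

By (\ref{Eq:Bivector}), the vector on the arc with walls $v_i,I_t$ is $\pm Ru_{v_i}$. The vertices $E_i$ and $U_k$ are among the $v_i$, so $R$ and $\theta$ can be read off from $\omega(R,y)$. Hence this map is bi-Lipschitz on each component of $SO(3)\times\Y$. By (\ref{Eq:Count}), the $\omega$ above fill a set of measure at least $c'r^{4J-n-3}v(r)$. Inserting this in (\ref{Eq:Positivity}) gives
\begin{equation}\label{Eq:Lower}
\A(\lambda)\ge c''\lambda^{2J}\,\lambda^{-2J+(n+3)/2}\,v(\lambda^{-1/2})\,\lambda^{-3N/2}=c''\lambda^{-(3N-3-n)/2}\,v(\lambda^{-1/2}).
\end{equation}

\subsection{The universality theorem}

The bounds (\ref{Eq:Upper}) and (\ref{Eq:Lower}) agree. Together with lemma \ref{Lem:Critical} and equations (\ref{Eq:EPRL}), (\ref{Eq:Boxes}) and (\ref{Eq:Laplace}), they prove our main result.

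\begin{Theorem}\label{Thm:Main}
Let $f$ be a finite system of integer polynomials in $n$ variables, whose common zero set $X$ in $[-1,1]^n$ does not meet the boundary of this cube. There is a cubulation of $S^3$ by $N$ cuboids with integer side lengths, whose boundary graph has no loops or multiple links, such that the following hold.
\begin{enumerate}
\item The critical set $\C$ of the $SU(2)$ amplitude is homeomorphic to $X\times F$, with $F$ finite and non-empty. The critical set of the EPRL-FK amplitude for $0\le\gamma<1$ is $\C\times\C$.
\item Every point of $\C$ determines a generalised $4d$ polytope bounded by these cuboids, whose bivector geometry is a critical point of the EPRL-FK amplitude. Its volume is constant on each copy of $X$, and positive on some copies.
\item If $X$ is empty, both amplitudes decay exponentially. Otherwise $\A$ satisfies (\ref{Eq:Main}), and $\A_{\text{\rm EPRL-FK}}(\lambda)\asymp\A(\lambda)^2$.
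\end{enumerate}
\end{Theorem}

We list four consequences.

\begin{itemize}
\item \textbf{Topology.} Ghiloni and Savi \cite{GS} proved that every closed smooth manifold is diffeomorphic to a real algebraic set defined over $\mathbb{Q}$. Hence every closed connected smooth manifold occurs as a component of $\C$.

\item \textbf{Exponents.} For $f=(x_1^k,\ldots,x_n^k)$ the critical set is finite, and yet
\[
\A(\lambda)\asymp\lambda^{-\frac32(N-1)}\,\lambda^{\frac n2(1-\frac1k)} .
\]
The enhancement over the usual law can be arbitrarily large, and the exponent takes every rational value modulo $1$.

\item \textbf{Logarithms.} The polynomial $(2x_1^2+2x_2^2-x_1)(2x_1^2+2x_2^2-x_2)$ defines two circles that cross transversally. Its Laplace integral has order $\lambda^{-1/2}\log\lambda$. Taking $\mu$ copies in separate variables produces the factor $(\log\lambda)^\mu$ in $\A$.

\item \textbf{Complexity.} The class $\exists\R\supseteq\mathrm{NP}$ consists of the problems that reduce in polynomial time to the real solvability of polynomial equations. It is $\exists\R$-complete to decide whether integer quadratic polynomials have a common zero in the unit ball \cite{Schaefer}. Adding a variable and rescaling, we may assume that all zeros lie on the sphere of radius $\frac12$. The cubulation can then be built in polynomial time.

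If we leave out the roofs, step 3 reduces to the non-vanishing of a single Gaussian integral, and the bounds hold with $L=1$. So it is $\exists\R$-hard to decide whether the amplitude escapes exponential suppression, even when all nodes are cubes and all spins are equal.
\end{itemize}

\section{Summary and Discussion}\label{Sec:Summary}

In the first part, the crossing formula was identified as a linking number. It therefore holds for self-intersecting polytopes, and a change of boundary topology only adds the surgery term in (\ref{Eq:Volume}).

In the second part, the finite families of non-convex polytopes found in \cite{Bahr,DS} were replaced by arbitrary compact algebraic families defined over $\mathbb{Q}$. The amplitude detects the equations of the family, including their singularities. So there is no finite list of shapes for the critical set on general graphs. Nor does the number of critical points determine the decay rate, even together with the number of nodes, without further information about degeneracy.

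The boundary data is shape-matched, and each point of $\C$ gives an exact polytope. Constraints which only ensure that bivectors come from a polytope will therefore not remove these points. This includes the closure of the 4-normals considered in \cite{Bahr}, which every generalised polytope satisfies by Stokes' theorem when the normals follow the orientation of $M$. An additional condition, such as convexity or boundary states peaked on the extrinsic curvature, would be needed.

The theorem has limits. It gives the order of the amplitude, but not its leading coefficient. It covers the Euclidean model with $\gamma<1$, and we have not treated Lorentzian signature. Finally, the polytopes of the construction overlap themselves. We do not know whether the same universality holds for the boundary data of a convex polytope.

\end{document}
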